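\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EN}{E^{\rm Neu}}
\newcommand{\br}{\bar\rho}

\begin{document}

\title{Magnetic Domains and Momentum Distribution of Antiferromagnetic Spin-1 Bose Gases in One Dimension: Rigorous Results from Weak to Strong Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of $N$ harmonically trapped spin-1 bosons with contact repulsion $c_0$ and antiferromagnetic exchange $c_2$. In the limit of large $N$ and small $c_2/c_0$ we derive the density of each component from the many-body Hamiltonian, at every strength of the repulsion. Magnetic domains appear at $c_2/c_0\sim N^{-2}$. Below this scale the polarization is uniform. Above it, fully polarized wings surround a core whose magnetization density is inversely proportional to the Lieb--Liniger pair correlation, so that it has a minimum at the trap center. At strong repulsion we also obtain the one-body density matrix and momentum distribution of each component. They are explicit averages of those of impenetrable bosons, with a divergent peak at zero momentum. For every $N$ and all finite couplings the momentum distributions have a strict maximum at zero, which excludes the fermionization reported for four atoms.
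\end{abstract}

\maketitle

\section{Introduction}

In an optical trap the atomic spin is a dynamical variable \cite{Ho}, and even a weak exchange interaction can organize a Bose gas into spin domains \cite{Stenger}. In one dimension (1D) the repulsion can be tuned from the mean-field regime to the Tonks--Girardeau (TG) regime \cite{TGexp}. It is natural to ask how the spin structure changes along this crossover.

The two ends have been studied by different methods. In mean-field theory a magnetized antiferromagnetic spin-1 condensate has no 0-component, its other two components have different profiles \cite{Yi,Lin,Gautam}, and its domains disappear at small atom number \cite{Mat}. At strong repulsion the gas maps to a spin chain \cite{chain}, which has been diagonalized for small systems \cite{YangCui,DBS}. A spin-chain formula has been proved for the energy of dilute untrapped fermions \cite{ARS}. For intermediate repulsion there are approximate density functionals \cite{Hao06,WangZhang}.

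Rigorous results on the correlated Bose gas mainly concern symmetry. Eisenberg and Lieb showed that spin-independent forces favor a permutation-symmetric spin state \cite{EL}. Katsura and Tasaki found the signs and total spin of the antiferromagnetic ground state on a lattice \cite{KT}. They stated the continuum version without a rigorous proof, and posed the characterization of the magnetic structure as a remaining problem.

Hao followed the whole crossover numerically for four atoms with $c_0=100c_2$ \cite{Hao}. The total density was found to be nearly independent of the magnetization. At the strongest coupling, Ref.~\cite{Hao} reported magnetic domains in one sector, the loss of a component in another, and momentum distributions equal to those of free fermions.

Here we solve this model in the limit of many atoms and weak exchange, without assuming mean-field theory, a local density approximation or a spin chain. Theorem~\ref{t:dens} gives the component densities at every repulsion and the scale at which domains form. Theorem~\ref{t:obdm} and Corollary~\ref{c:mom} give the one-body correlations and momentum distributions at strong repulsion. We also prove the 1D continuum statement of Ref.~\cite{KT}. It shows that the strong-coupling states of Ref.~\cite{Hao} cannot be the exact ground states.

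Section II defines the model and proves the basic estimates. Section III treats the densities, the one-body density matrices and the momentum distributions in turn. Section IV is a summary.

\section{The model and method}

With $\hbar=m=1$ the Hamiltonian, defined through its quadratic form, is
\begin{equation}
H=\sum_{j=1}^N\Big(-\tfrac12\partial_j^2+\tfrac12\omega^2x_j^2\Big)
+\sum_{i<j}\delta(x_i-x_j)\,(c+c_2\,\mathbf F_i\cdot\mathbf F_j),
\end{equation}
where $c\equiv c_0>0$ and $c_2>0$. We choose the unit of length so that $\omega=1/N$, and write $\xi=x/N$. At fixed $c$ the cloud then has length $O(N)$ and density $O(1)$. The couplings in oscillator units are $U_0=c\sqrt N$ and $U_2=c_2\sqrt N$.

Let $\Psi_M$ be the ground state with $S^z=M\ge0$, and $E_M$ its energy. The values $0.25$ and $0.5$ of Ref.~\cite{Hao} are our $M/N$. For $\alpha=+,0,-$ we denote the one-body density matrix by $\rho_\alpha(x,y)$ and its diagonal by $\rho_\alpha(x)$. The magnetization density is $m=\rho_+-\rho_-$, and
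\begin{equation}
G_\alpha(r)=\int\rho_\alpha(x+r,x)\,dx,\qquad
n_\alpha(k)=\frac1{2\pi}\int G_\alpha(r)e^{-ikr}dr .
\end{equation}

\subsection{Signs and total spin}

The following argument adapts that of Ref.~\cite{KT} to contact interactions.

\begin{proposition}\label{p:sign}
For all $N\ge2$ and $c,c_2>0$, the state $\Psi_M$ is unique. After the rephasing $|0\rangle\to i|0\rangle$, all its components $\Psi_\sigma(x_1,\dots,x_N)$ with $\sum_j\sigma_j=M$ can be taken strictly positive. Its total spin is $M$ if $N-M$ is even and $M+1$ otherwise. Moreover $E_M\le E_{M+1}$, and for odd $N-M$ the states $\Psi_M$ and $\Psi_{M+1}$ belong to one multiplet.
\end{proposition}

\begin{proof}
We have $\mathbf F_i\cdot\mathbf F_j=T_{ij}-|\chi\rangle\langle\chi|_{ij}$, where $T_{ij}$ exchanges the spins and $\chi=|{+-}\rangle+|{-+}\rangle-|00\rangle$. Bose symmetry gives $T_{ij}=1$ at $x_i=x_j$, and the rephasing makes the three coefficients of $\chi$ positive. Taking the modulus of every component therefore cannot raise the energy. A nonnegative ground state satisfies, weakly,
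\begin{equation}\label{e:super}
(H_g-E_M)\Psi_\sigma=c_2\sum_{i<j}\delta(x_i-x_j)\big(|\chi\rangle\langle\chi|_{ij}\Psi\big)_\sigma\ge0,
\end{equation}
where $H_g$ is the spinless Hamiltonian with coupling $g=c+c_2$.

Dividing $\Psi_\sigma$ by $\exp(\frac g2\sum_{i<j}|x_i-x_j|)$ removes the delta functions on the left and leaves locally bounded coefficients. By the weak Harnack inequality \cite{GT}, a nonnegative supersolution of such an equation is either zero or locally bounded below by a positive constant. If $\Psi_\sigma>0$, Eq.~\eqref{e:super} has a nonzero source for every component reached by a move $(+,-)\leftrightarrow(0,0)$. These moves and permutations connect the sector, so all components are positive. If $\Psi$ is any real ground state, this applies to the componentwise combinations $|\Psi|\pm\Psi$, so one of them vanishes. No two real ground states are orthogonal, which proves uniqueness.

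For even $N-M$, the symmetrization of $|+\rangle^{\otimes M}\otimes\chi^{\otimes(N-M)/2}$ has spin $M$ and nonnegative coefficients. For odd $N-M$, apply $S^-$ to the corresponding vector with spin $M+1$; the result is nonnegative up to an overall phase. Multiplied by a Gaussian, these vectors overlap $\Psi_M$ and so fix its spin. The last statements follow by applying $S^-$ to $\Psi_{M+1}$ and $S^+$ to $\Psi_M$.
\end{proof}

\subsection{The spinless gas}

We use the following known facts \cite{LL,LSY}. At density $\varrho$ the homogeneous spinless gas has energy per atom $\varepsilon(\varrho,c)=\frac12\varrho^2e(c/\varrho)$ in the thermodynamic limit, for both Neumann and Dirichlet boundary conditions. The Lieb--Liniger function $e(\gamma)$ is analytic, increasing and concave for $\gamma>0$. It behaves as $\gamma$ for $\gamma\to0$ and as $\frac{\pi^2}3(1-4/\gamma)$ for $\gamma\to\infty$. The function $\varrho\varepsilon$ is convex in $\varrho$. By analyticity, the concavity and convexity are strict.

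The derivative $e'(\gamma)$ is the local pair correlation $g^{(2)}$ \cite{GS}. The contact per atom,
\begin{equation}
K(\varrho)=\partial_c\varepsilon=\tfrac12\varrho\,e'(c/\varrho),
\end{equation}
increases strictly from $K(0)=0$. The enthalpy at pressure $P$ is $w(P,c)=\inf_\varrho[\varepsilon+P/\varrho]$. Its minimizer is unique, so $\partial_cw=K(\varrho)$, and this derivative is continuous down to $P=0$.

Let $\EN(\ell,\Lambda)$ be the ground-state energy of $\ell$ spinless atoms in a Neumann box of length $\Lambda$. By scaling it decreases with $\Lambda$. The decreasing functions $\lambda\mapsto\EN(\ell,\ell\lambda)/\ell$ converge to the continuous function $\varepsilon(1/\lambda,c)$, which diverges at $0$ and vanishes at infinity. The convergence is thus uniform for $\lambda\ge\lambda_0>0$, and
\begin{equation}\label{e:enth}
\ell^{-1}\inf_\Lambda\big[\EN(\ell,\Lambda)+P\Lambda\big]\to w(P,c)
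\quad\text{uniformly for bounded }P\ge0 .
\end{equation}

Define the profile $\br(\xi)$, supported on $[-R,R]$, by
\begin{equation}\label{e:lda}
\partial_\varrho(\varrho\varepsilon)\big|_{\varrho=\br(\xi)}=\tfrac12(R^2-\xi^2),\qquad\int\br\,d\xi=1 .
\end{equation}
Its local pressure is $P(\xi)=\int_\xi^R\xi'\br\,d\xi'$, so that $\int P\,d\xi=\int\xi^2\br\,d\xi$. Let $\Phi_B$ and $E_B$ be the ground state and energy of $N$ trapped spinless bosons with coupling $c$. Comparison with free fermions gives $E_B\le N/2$. Filling finitely many macroscopic Dirichlet boxes according to $\br$, and then refining the boxes, gives
\begin{equation}\label{e:upper}
E_B\le N\!\int\br\,\big(\varepsilon+\tfrac12\xi^2\big)d\xi+o(N)
=N\!\int\br\,\big(w(P(\xi),c)-\tfrac12\xi^2\big)d\xi+o(N).
\end{equation}

\subsection{The energy cost of spin antisymmetry}

As in the spin-chain mapping \cite{chain}, but without approximation, we restrict wave functions to the region $\Delta=\{x_1<\dots<x_N\}$ and normalize them there. The $j$th spin is now that of the $j$th atom from the left. Put $y_i=x_{i+1}-x_i$ and $T_i=T_{i,i+1}$. Bose symmetry says that $T_i\Psi=\Psi$ on the wall $y_i=0$. The energy is $q[\Psi]+c_2W[\Psi]$, where
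\begin{gather}
q[\Phi]=\int_\Delta\Big(\tfrac12|\nabla\Phi|^2+\tfrac12\omega^2|x|^2|\Phi|^2\Big)+c\sum_iC_i[\Phi],
\qquad C_i[\Phi]=\tfrac12\int_{y_i=0}|\Phi|^2,\\
W[\Psi]=\sum_i\tfrac12\int_{y_i=0}\langle\Psi,\mathbf F_i\cdot\mathbf F_{i+1}\Psi\rangle .
\end{gather}
Wall integrals run over all coordinates except $x_{i+1}$.

The form $q$ does not act on spin. It is defined also for functions that violate the wall condition, and its minimum is $E_B$. We have $|W|\le2q/c$, and every sector contains $\Phi_B$ times a symmetric spin vector. Hence, for $c_2\le c/4$ and uniformly in $M$,
\begin{equation}\label{e:apriori}
E_M=E_B+O(c_2N),\qquad q[\Psi_M]=E_B+O(c_2N).
\end{equation}

The first lemma is a quantitative 1D version of the Eisenberg--Lieb theorem. It bounds the gas from below by a ferromagnetic chain at any coupling.

\begin{lemma}\label{l:node}
For $0<\theta<1/2$ there is $\kappa=\kappa(\theta,c)>0$ such that, for large $N$ and every normalized Bose state $\Psi$,
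\begin{equation}
q[\Psi]\ge E_B+\kappa\sum_{\theta N\le i\le(1-\theta)N}\langle1-T_i\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Call the indices in this sum bulk indices. For a set $A$ of them, let $E(A)$ be the minimum of $q$ over normalized scalar functions that vanish on the walls in $A$. We show that $d=E(A)-E(A\setminus\{i\})$ is bounded below, uniformly in $N$, $A$ and $i\in A$.

Let $\Phi\ge0$ be the minimizer for $A$, and let $u(t)$ be the probability density of $y_i$ under $\Phi^2$. It is absolutely continuous, with $u(0)=0$. Let $B(t)$ be the contribution of the region $y_i>t$ to $q[\Phi]-E(A)\|\Phi\|^2$. Testing the Euler--Lagrange equation with $\Phi$ times a function of $y_i$ gives, for almost every $t>0$,
\begin{equation}\label{e:B}
B(t)=-\tfrac14\int_{y_i=t}(\partial_{i+1}-\partial_i)\Phi^2\le-\tfrac12u'(t).
\end{equation}
For the inequality, use the coordinates $x_1,y_1,\dots,y_{N-1}$, in which $\partial_{i+1}-\partial_i=2\partial_{y_i}-\partial_{y_{i-1}}-\partial_{y_{i+1}}$. The last two terms integrate to the nonnegative values of $\Phi^2$ at $y_{i\pm1}=0$.

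Now remove the strip $y_i<t$ and push the two parts of the gas together. Set $\Phi_t(x)=\Phi(x+tv)$, with $v_j=i/N-1$ for $j\le i$ and $v_j=i/N$ for $j>i$. This shift changes only the gap $y_i$, so $\Phi_t$ is admissible for $A\setminus\{i\}$. Thus $q[\Phi_t]-E(A)\|\Phi_t\|^2\ge-d$.

Put $\nu=|v|^2=i(N-i)/N$. Then $v\cdot x=\nu D$, where $D\ge y_i$ is the distance between the centers of mass of the two parts. On $y_i>t$ the trap energy changes by $\omega^2\nu(-tD+t^2/2)\le-\omega^2\nu tD/2$. The new wall contributes $cu(t)/2$. With Eq.~\eqref{e:B} we obtain
\begin{equation}\label{e:ode}
u'(t)-cu(t)+\omega^2\nu t\,\langle D\,1_{y_i>t}\rangle\le2d .
\end{equation}

Suppose $d<c^2/8$. Dropping the last term on the left gives $u(t)\le2d(e^{ct}-1)/c$, so ${\rm Prob}(y_i\le1/c)\le2d/c^2<1/4$. Next, multiply Eq.~\eqref{e:ode} by $e^{-ct}$ and integrate over $t>0$. The first two terms cancel, and $\int_0^1se^{-s}ds>1/4$ yields
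\begin{equation}\label{e:d}
d\ge\frac{\omega^2\nu}{8c}\langle D\,1_{y_i>1/c}\rangle .
\end{equation}

It remains to show that $D$ is of order $N$. With $k=\lfloor\theta N/2\rfloor$ we have $D\ge(x_i-x_{i-k})/2$. Fixing all atoms except those strictly between $i-k$ and $i$ gives
\[
{\rm Prob}(D<\eta N)\,\EN(k-1,2\eta N)\le q[\Phi]\le N/2 .
\]
Here $\EN/N\to\frac\theta2\varepsilon(\frac{\theta}{4\eta},c)$, which exceeds $1$ for a small $\eta=\eta(\theta,c)$. So $D\ge\eta N$ and $y_i>1/c$ hold together with probability at least $1/4$. Since $\omega^2\nu\ge\theta/(2N)$, Eq.~\eqref{e:d} shows that in all cases $d\ge d_0=\min\{c^2/8,\theta\eta/(64c)\}$. Therefore $E(A)\ge E_B+d_0|A|$.

The $T_i$ with odd bulk $i$ commute. Decompose $\Psi=\sum_A\Psi_A$ into their joint eigenspaces, with $A$ the set on which $T_i=-1$. The wall condition makes $\Psi_A$ vanish on the walls in $A$. Hence
\[
q[\Psi]=\sum_Aq[\Psi_A]\ge E_B+\frac{d_0}2\sum_{i\ \rm odd}\langle1-T_i\rangle .
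\]
Averaging with the same bound for even $i$ gives $\kappa=d_0/4$.
\end{proof}

\subsection{The exchange energy of low-lying states}

Define reference positions by $\int_{-R}^{\xi_j}\br\,d\xi=(j-\frac12)/N$. Mark every $(\ell+1)$th atom, and call the $\ell$ atoms between two consecutive marks a block. For a block $b$, let $\mathbf s_b=\ell^{-1}\sum_{j\in b}\mathbf F_j$, and let $\Pi_b$ project on spin states symmetric in $b$. Let $\xi_b$ be the reference position of its first atom, and $K_b=K(\br(\xi_b))$. We write
\[
X\approx Y\quad\text{if}\quad\lim_{\ell\to\infty}\limsup_{N\to\infty}|X-Y|/N=0 .
\]
The next proof combines Neumann bracketing, as in Ref.~\cite{LSY}, with a block replacement in the spirit of Ref.~\cite{GPV}.

\begin{lemma}\label{l:block}
Every sequence of normalized Bose states with $q[\Psi]\le E_B+o(N)$ satisfies
\begin{gather}
\sum_j\langle(x_j/N-\xi_j)^2\rangle=o(N),\label{e:pos}\\
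\sum_b\ell\,\langle1-\Pi_b\rangle\approx0,\label{e:sym}\\
W[\Psi]\approx\sum_b\ell K_b\langle\mathbf s_b^2\rangle .\label{e:W}
\end{gather}
\end{lemma}

\begin{proof}
The operator $1-\Pi_b$ is bounded by an $\ell$-dependent constant times $\sum(1-T_i)$, summed inside $b$, because the two have the same kernel. By Lemma~\ref{l:node} the bulk blocks contribute $o(N)$ to Eq.~\eqref{e:sym}. The others contribute $O(\theta N)$, and $\theta$ is arbitrary.

Since $\sum_j\xi_j=0$, summation by parts gives
\[
\tfrac12\omega^2|x|^2=\sum_iP_iy_i-\tfrac12\sum_j\xi_j^2+\tfrac12\sum_j(x_j/N-\xi_j)^2,
\qquad P_i=\frac1N\sum_{j>i}\xi_j\ge0,
\]
and $P_i=P(\xi_i)+o(1)$ uniformly. Let $\Lambda_b$ be the distance between the marks enclosing $b$, and $P_b$ the smallest $P_i$ between them. Let $C_b$ be the sum of $C_i$ over the $\ell-1$ inner walls of $b$, and $C_{\rm out}$ the sum over all remaining walls. Put $w_b=w(P_b,c)$ and
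\[
h_b[\Phi]=\tfrac12\sum_{j\in b}\|\partial_j\Phi\|^2+cC_b[\Phi]+P_b\int_\Delta\Lambda_b|\Phi|^2 .
\]
Dropping nonnegative terms from $q$ and using Eq.~\eqref{e:upper}, we get
\begin{equation}\label{e:slack}
\sum_b\big(h_b[\Psi]-\ell w_b\big)+cC_{\rm out}[\Psi]+\tfrac12\sum_j\langle(x_j/N-\xi_j)^2\rangle\le O(N/\ell)+o(N).
\end{equation}

When the atoms outside $b$ are fixed, $h_b\pm tC_b$ is the energy of a Neumann box with coupling $c\pm t$, plus $P_b\Lambda_b$. Given $\delta>0$, choose $t>0$ small, then $\ell$ large, then $N$ large. By Eq.~\eqref{e:enth} and $\partial_cw=K$, these two forms are bounded below by $\ell(w_b\pm tK_b-t\delta)\|\Phi\|^2$, for every $b$ and $\Phi$. Equivalently,
\begin{equation}\label{e:lln}
t\,\big|C_b[\Phi]-\ell K_b\|\Phi\|^2\big|\le h_b[\Phi]-\ell(w_b-t\delta)\|\Phi\|^2 .
\end{equation}
In particular the first sum in Eq.~\eqref{e:slack} is at least $-t\delta N$. Each of the three terms there is thus $\approx0$, which proves Eq.~\eqref{e:pos}.

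Let $A_b$ be Hermitian spin operators of norm at most $2$. Let $C_b[\Psi;A_b]$ denote $C_b$ with $|\Psi|^2$ replaced by $\langle\Psi,A_b\Psi\rangle$. Apply Eq.~\eqref{e:lln} to the component of $\Psi$ in each eigenspace of $A_b$. The right side is additive over these components, so
\begin{equation}\label{e:A}
\sum_bC_b[\Psi;A_b]\approx\sum_b\ell K_b\langle A_b\rangle .
\end{equation}
The choice $A_b=1-\Pi_b$ gives $\sum_bC_b[(1-\Pi_b)\Psi]\approx0$. Also $C_{\rm out}\approx0$ and $\sum_iC_i[\Psi]=O(N)$. By Cauchy--Schwarz we may therefore keep only the inner walls in $W$, and there replace $\mathbf F_i\cdot\mathbf F_{i+1}$ by
\[
\Pi_b\,\mathbf F_i\cdot\mathbf F_{i+1}\Pi_b=\Pi_b\,\frac{\ell\,\mathbf s_b^2-2}{\ell-1}.
\]
This operator does not depend on $i$. Using it in Eq.~\eqref{e:A}, together with Eq.~\eqref{e:sym}, gives Eq.~\eqref{e:W}.
\end{proof}

\section{Ground state properties of the antiferromagnetic gas}

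\subsection{Density and magnetization profiles}

\begin{theorem}\label{t:dens}
Fix any $c>0$. Let $N\to\infty$ and $c_2\to0^+$, with $M/N\to\bar p\in(0,1)$. Then, as weak limits of measures in $\xi$,
\begin{equation}
\rho_\alpha(N\xi)\to f_\alpha(\xi)\br(\xi),\qquad f_\pm=\tfrac12(1\pm p),\quad f_0=0,
\end{equation}
in each of the following two regimes.

(i) If $c_2N^2\to0$, the polarization is uniform: $p(\xi)=\bar p$.

(ii) If $c_2N^2\to\infty$, then
\begin{equation}\label{e:p}
p(\xi)=\min\big\{1,\;K_*/K(\br(\xi))\big\},
\end{equation}
where $K_*>0$ is the unique number for which $\int\br\,p\,d\xi=\bar p$.
\end{theorem}

In case (ii) we set $p=1$ outside the cloud. Since $c_2$ may vanish arbitrarily slowly, this case includes the limit in which $N\to\infty$ is taken first at fixed $c_2/c_0$.

\begin{proof}
By Eq.~\eqref{e:apriori}, Lemma~\ref{l:block} applies to $\Psi_M$. With $p_b=p(\xi_b)$, we first show that
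\begin{equation}\label{e:conc}
\sum_b\ell\,\big\langle(\mathbf s_b-p_b\hat{\mathbf z})^2\big\rangle\approx0 .
\end{equation}

\emph{Case (i).} Lemma~\ref{l:node} gives $\sum_{\rm bulk}\langle1-T_k\rangle=O(c_2N)=o(1/N)$. A transposition of two bulk spins is a product of bulk $T_k$, each used at most twice. Hence, uniformly in the pair,
\[
\|(1-T_{ij})\Psi_M\|\le2\sum_{\rm bulk}\|(1-T_k)\Psi_M\|\le2\Big(2N\sum_{\rm bulk}\langle1-T_k\rangle\Big)^{1/2}\to0 .
\]
Thus $\langle F_i^z\rangle$ and $\langle\mathbf F_i\cdot\mathbf F_j\rangle$, $i\ne j$, are asymptotically constant in the bulk. Up to $O(\theta)+o(1)$ they equal their averages over all sites and pairs. These averages tend to $\bar p$ and $\bar p^2$, because the total spin is $M$ or $M+1$. As $\theta$ is arbitrary, Eq.~\eqref{e:conc} follows.

\emph{Case (ii).} Choose $\beta(\xi)$ with bounded derivative such that $\tilde p=\cos\beta$ is uniformly close to $p$ and $\int\br\,\tilde p>\bar p$. Consider the Bose state
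\[
\tilde\Psi=\Phi_B(x)\bigotimes_j\Big(\cos\frac{\beta(x_j/N)}2\,|+\rangle+\sin\frac{\beta(x_j/N)}2\,|-\rangle\Big).
\]
Each factor is a real unit vector with derivative $O(1/N)$, so $q[\tilde\Psi]=E_B+O(1/N)$. Given the positions, the spins are independent with means $\tilde p(x_j/N)\hat{\mathbf z}$. Lemma~\ref{l:block} therefore gives $W[\tilde\Psi]=N\int\br K\tilde p^2+o(N)$, where $K=K(\br(\xi))$.

By Eq.~\eqref{e:pos} and Chebyshev's inequality, the sectors $S^z<M$ have weight $o(1)$ in $\tilde\Psi$. Their energies are at least $E_M-O(c_2N)$ by Eq.~\eqref{e:apriori}. All other sectors have energy at least $E_M$. Hence
\[
c_2W[\Psi_M]\le E_M-E_B\le O(1/N)+c_2N\Big(\int\br K\tilde p^2\,d\xi+o(1)\Big).
\]
Divide by $c_2N$, use $c_2N^2\to\infty$, and let $\tilde p\to p$. This gives $W[\Psi_M]\le N\int\br Kp^2+o(N)$.

For the matching lower bound we use the operator inequality
\[
K_b(\mathbf s_b^2-p_b^2)\ge K_b(\mathbf s_b-p_b\hat{\mathbf z})^2+2K_*(s_b^z-p_b).
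\]
It is an identity where $p_b<1$, since there $K_bp_b=K_*$. Where $p_b=1$ it follows from $K_b\le K_*$ and $s_b^z\le1$. Take expectations and sum with weight $\ell$. The last term is $\approx0$ because the magnetization is fixed. The left side is asymptotically nonpositive by Eq.~\eqref{e:W} and the upper bound. Since $K_b$ is bounded below in the bulk, Eq.~\eqref{e:conc} follows.

\emph{The 0-component.} Describe the range of $\Pi_b$ by boson operators $a_\alpha$ with occupations $N_{b\alpha}$. For the block spin $\mathbf S=\ell\mathbf s_b$ we have $S^+=\sqrt2(a_+^\dagger a_0+a_0^\dagger a_-)$, and therefore
\[
a_+S^+-a_-S^-=\sqrt2\,a_0S^z .
\]
Taking norms gives $(N_{b0}/\ell)(s_b^z)^2\le2[(s_b^x)^2+(s_b^y)^2]$. It follows that $p_b^2N_{b0}/\ell\le4(\mathbf s_b-p_b\hat{\mathbf z})^2$ on this range. Since $p\ge p(0)>0$, Eqs.~\eqref{e:sym} and \eqref{e:conc} imply, for all three $\alpha$,
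\begin{equation}\label{e:frac}
\sum_b\ell\,\big\langle(N_{b\alpha}/\ell-f_\alpha(\xi_b))^2\big\rangle\approx0 .
\end{equation}
By Eq.~\eqref{e:pos} we may replace $x_j/N$ by $\xi_j$ in any bounded Lipschitz test function, and the theorem follows.
\end{proof}

In regime (ii) the domain walls lie at $\pm\xi_*$, where $K(\br(\xi_*))=K_*$. With $\br_*=\br(\xi_*)$, the limiting magnetization density is
\begin{equation}\label{e:m}
m=\begin{cases}
\br_*\,\dfrac{e'(c/\br_*)}{e'(c/\br(\xi))},&|\xi|<\xi_*,\\[2mm]
\br(\xi),&\xi_*\le|\xi|\le R .
\end{cases}
\end{equation}
As $e'$ is strictly decreasing, $m$ has a positive local minimum at the center and a maximum at each wall, for every $c$. At weak repulsion $e'\to1$ and the core becomes flat, as in Thomas--Fermi theory. The functional of Ref.~\cite{Hao06} keeps the mean-field exchange term at all couplings, so it lacks the factor $e'$ that produces the minimum.

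As $c\to\infty$ we have $c^2K(\varrho)\to2\pi^2\varrho^3/3$, in agreement with the known density dependence of the spin-chain couplings \cite{DBS}. The profiles tend to
\begin{equation}\label{e:TG}
\br_\infty=\frac{\sqrt{2-\xi^2}}\pi,\qquad
p_\infty=\min\Big\{1,\Big(\frac{2-\xi_*^2}{2-\xi^2}\Big)^{3/2}\Big\}.
\end{equation}
With $\xi_*=\sqrt2\sin\varphi$, the constraint becomes
\begin{equation}
\bar p=1-\frac{2\varphi+\sin2\varphi}\pi+\frac4\pi\cos^3\!\varphi\;{\rm artanh}(\sin\varphi),
\end{equation}
and the central magnetization is $\cos^2\varphi$ times that at the walls. For example, $\varphi=\pi/3$ gives $\bar p\simeq0.27$ and a ratio of $1/4$.

The limiting total density $\br$ does not depend on $\bar p$, which establishes at large $N$ the observation of Ref.~\cite{Hao}. There is also an exact statement for finite $N$. If $N-M$ is odd, Proposition~\ref{p:sign} and the Wigner--Eckart theorem show that sectors $M$ and $M+1$ have identical total densities, and that
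\begin{equation}
m_M(x)=\frac M{M+1}\,m_{M+1}(x).
\end{equation}
For $N=4$, the magnetization density at $M/N=0.25$ is thus exactly half that at $M/N=0.5$. One of these sectors cannot have domains while the other has none.

\subsection{One-body density matrices}

Let $\mathcal L(r)$ be the one-body density matrix of homogeneous impenetrable bosons at unit density \cite{Lenard}. It decays as a positive constant times $|r|^{-1/2}$ \cite{VT}. Let $f_\alpha^\infty$ denote $f_\alpha$ with $p=\bar p$ in regime (i) and $p=p_\infty$ in regime (ii).

\begin{theorem}\label{t:obdm}
(a) For all $c,c_2>0$ and $0\le M\le N-2$, we have $\rho_\alpha(x,y)>0$ for all three components.

(b) For each $c$ take a sequence as in Theorem~\ref{t:dens}, with the same $\bar p$ and in the same regime. Then for every $r$
\begin{equation}\label{e:G}
\lim_{c\to\infty}\limsup_{N\to\infty}\Big|\frac{G_\alpha(r)}N-\int f_\alpha^\infty(\xi)\,\br_\infty(\xi)\,\mathcal L\big(\br_\infty(\xi)r\big)\,d\xi\Big|=0 .
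\end{equation}
\end{theorem}

By part (a), the $(-1)$-component cannot disappear at $N=4$, $M=2$.

\begin{proof}
The kernel $\rho_\alpha(x,y)$ pairs components with the same spin configuration, so the rephasing cancels. For $M\le N-2$ every value $\alpha$ occurs in some configuration. Part (a) thus follows from Proposition~\ref{p:sign}. For part (b) we may take $r>0$, and we proceed in three steps.

\emph{Step 1: removing the spin.} This step holds at every $c$. Let $\tau_ix\in\Delta$ be obtained by moving atom $i$ by $r$ and reordering. Then
\[
G_\alpha(r)=\sum_i\int_\Delta\big\langle\Psi_M(\tau_ix),\,U_{i,x}\,|\alpha\rangle\langle\alpha|_i\,\Psi_M(x)\big\rangle dx,
\]
where the cyclic spin permutation $U_{i,x}$ carries site $i$ to the new rank $j$ of that atom. The map $(i,x)\mapsto(j,\tau_ix)$ is a measure-preserving bijection. By Cauchy--Schwarz, any set of pairs $(i,x)$ whose $|\Psi_M|^2$-weight is $\approx0$ may be discarded.

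Let $k=\lfloor\sqrt\ell\rfloor$. The ranks $i$ and $j$ lie in one block unless $x_{i+k}-x_i\le r$, or $i$ is among the $O(Nk/\ell+\ell)$ indices outside the blocks or within $k$ of their ends. Fixing every $k$th atom, for each of the $k$ offsets, gives
\[
\sum_i{\rm Prob}(x_{i+k}-x_i\le r)\le\frac{k\,q[\Psi_M]}{\EN(k-1,r)}\approx0,
\]
because $\EN(k-1,r)/k\to\infty$. So we keep only the pairs with $i$ and $j$ in one block $b$.

By Eq.~\eqref{e:sym} we may insert $\Pi_b$ in front of both wave functions. Now $\Pi_bU_{i,x}|\alpha\rangle\langle\alpha|_i\Pi_b=\Pi_bN_{b\alpha}/\ell$. By Eqs.~\eqref{e:sym}, \eqref{e:frac} and \eqref{e:pos}, this operator may be replaced by the number $f_\alpha(x_i/N)$. Restoring the discarded pairs gives
\begin{equation}\label{e:red}
G_\alpha(r)=\int f_\alpha(x/N)\,\rho_\Gamma(x+r,x)\,dx+o(N).
\end{equation}
Here $\Gamma$ is the mixed state of spinless bosons obtained by tracing out the spins on $\Delta$, and $\rho_\Gamma$ is its one-body density matrix. Its energy is $q[\Psi_M]\le N/2+o(N)$.

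\emph{Step 2: comparison with the Fermi sea.} Following Girardeau \cite{Gir}, extend $\Psi_M$ from $\Delta$ antisymmetrically in the positions, treating the spin as a passive index. Call the normalized result $\Psi_F$ and its one-body density matrix $\gamma_F$. Let $h=-\frac12\partial^2+\frac12\omega^2x^2$, with eigenvalues $(n+\frac12)/N$, and let $\Pi_F$ project on $h<1$.

As a function of $x_1$, $\Psi_F$ jumps at the other atoms, although its norm is continuous. To remove the jumps, put
\[
\zeta=\max_{k\ge2}\;|\Psi_F|_{x_1=x_k}\,(1-|x_1-x_k|)_+,\qquad
\Theta=\Psi_F\,(1-\zeta/|\Psi_F|)_+ .
\]
Then $\|\zeta\|^2+\|\partial_1\zeta\|^2\le(6/N)\sum_iC_i[\Psi_M]=O(1/c)$. The function $\Theta$ vanishes at each jump. It satisfies $|\Theta|\le|\Psi_F|$ and $|\Theta-\Psi_F|\le\zeta$, and between jumps $|\partial_1\Theta|\le|\partial_1\Psi_F|+|\partial_1\zeta|$. Hence
\[
N^{-1}\Tr\gamma_F\min(h,2)\le\langle\Theta,h_1\Theta\rangle+O(c^{-1/2})\le\tfrac12+o(1)+O(c^{-1/2}).
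\]
On the other hand, $\Tr\Pi_Fh=N/2$. Because $0\le\gamma_F\le1$, every level of $h$ contributes nonnegatively to $\Tr(\gamma_F-\Pi_F)(\min(h,2)-1)$. At most $2\eta N+1$ levels lie within $\eta$ of $1$. Taking $\eta=c^{-1/4}$, we find that the number of particles and holes,
\[
X=\Tr\gamma_F(1-\Pi_F)+\Tr(1-\gamma_F)\Pi_F,
\]
obeys $\limsup_NX/N=O(c^{-1/4})$. Also, for any one-body projector $Q$,
\begin{equation}\label{e:Q}
\Tr\gamma_FQ\le2\Tr\Pi_FQ+2X .
\end{equation}

\emph{Step 3: local observables.} We compare the integral in Eq.~\eqref{e:red} for $\Gamma$ and for the trapped TG ground state, whose fermionic image is the Fermi sea. Cover $[-2N,2N]$ by consecutive intervals $I$ of length $L$. Choose the offset so that both states have $O(rN/L)$ atoms within $r$ of the endpoints. By Eq.~\eqref{e:Q} there are $O(X)+o(N)$ atoms outside the intervals. Up to errors of these sizes, the integral is $\sum_I\langle O_I\rangle$, where in terms of fermion fields
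\[
O_I=\int_{x,\,x+r\in I}f_\alpha(x/N)\,\psi^\dagger(x+r)(-1)^{\hat N_{(x,x+r)}}\psi(x)\,dx .
\]
This operator conserves the number $\hat N_I$ of atoms in $I$, and has norm at most $n$ on the sector $\hat N_I=n$.

Let $\hat N_I'$ count the fermions in $I$ outside its lowest $d$ Neumann modes. The kinetic energy of the Fermi sea is $O(N)$, so Eq.~\eqref{e:Q} gives $\sum_I\langle\hat N_I'\rangle=O(NL^2/d^2+X)$ in both states. Let $O_I'$ be the compression of $O_I$ to the Fock space of these $d$ modes, extended by the identity on the other modes. Then $\|O_I'\|\le d$. Since $\hat N_I\le(d+1)\hat N_I'$ whenever $\hat N_I'\ge1$,
\[
\sum_I|\langle O_I-O_I'\rangle|\le2\Big(N(d+1)\sum_I\langle\hat N_I'\rangle\Big)^{1/2}+d\sum_I\langle\hat N_I'\rangle .
\]

Each $O_I'$ is a polynomial in the operators $a(\phi)$, $a^\dagger(\phi)$ of its $d$ modes $\phi$, with coefficients bounded in terms of $d$. Split $\phi=\Pi_F\phi+(1-\Pi_F)\phi$ and normal order with respect to the Fermi sea. The constant term is the Fermi-sea expectation. Every other term ends with $a((1-\Pi_F)\phi)$ or $a^\dagger(\Pi_F\phi)$, or begins with the adjoint of one of them. The squared norms of these two operators applied to $\Psi_F$ sum to at most $X$, because the modes of all intervals are orthonormal. The values of $\sum_I\langle O_I'\rangle$ in the two states therefore differ by at most $C_d\sqrt{NX}$.

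Let $N$, $c$, $d$ and $L$ tend to infinity in this order. All errors divided by $N$ vanish, so $\rho_\Gamma$ may be replaced by the trapped TG density matrix $\rho_{\rm TG}$. Lenard's formula expresses $\rho_{\rm TG}(x+r,x)$ as a Fredholm minor of the kernel $\Pi_F$ on $[x,x+r]$ \cite{Lenard}. This Hermite kernel is uniformly bounded. Near $x=N\xi$ with $|\xi|<\sqrt2$ it converges locally uniformly to the sine kernel of density $\br_\infty(\xi)$ \cite{Mehta}. Thus $\rho_{\rm TG}(N\xi+r,N\xi)\to\br_\infty\mathcal L(\br_\infty r)$. Since $f_\alpha\to f_\alpha^\infty$ as $c\to\infty$, dominated convergence gives Eq.~\eqref{e:G}.
\end{proof}

\subsection{Absence of fermionization in momentum space}

Let $n_{\rm TG}(k)$ be the Fourier transform of $\mathcal L$, normalized to one.

\begin{corollary}\label{c:mom}
(a) For all $c,c_2>0$ and $0\le M\le N-2$, we have $n_\alpha(k)<n_\alpha(0)$ whenever $k\ne0$. If $n_F$ is the ground-state momentum distribution of $N_F=3$ or $4$ free fermions in a harmonic trap of any frequency, then
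\begin{equation}\label{e:dist}
\int\Big|\frac{n_\alpha(k)}{G_\alpha(0)}-\frac{n_F(k)}{N_F}\Big|\,dk>0.13 .
\end{equation}

(b) In the limit of Theorem~\ref{t:obdm}(b), weakly in $k$,
\begin{equation}\label{e:nk}
\frac{n_\alpha(k)}N\to\int_{-\sqrt2}^{\sqrt2}f_\alpha^\infty(\xi)\,n_{\rm TG}\Big(\frac k{\br_\infty(\xi)}\Big)d\xi ,
\end{equation}
and $n_\pm(0)/N\to\infty$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:obdm}(a), $G_\alpha$ is even and positive. It is integrable, since $\rho_\alpha(x,y)\le\sqrt{\rho_\alpha(x)\rho_\alpha(y)}$ and $\int x^2\rho_\alpha<\infty$. Hence $n_\alpha(0)-n_\alpha(k)=\frac1{2\pi}\int G_\alpha(r)(1-\cos kr)\,dr>0$.

For fermions in a trap of frequency $\omega'$, the Fourier transform of $n_F/N_F$ is $e^{-s/2}L^{(1)}_{N_F-1}(s)/N_F$, with $s=\omega'r^2/2$. The Laguerre polynomials are $L_2^{(1)}=3-3s+s^2/2$ and $L_3^{(1)}=4-6s+2s^2-s^3/6$. At $s=7/3$ and $s=1.7$, respectively, the transform is below $-0.132$. The transform of $n_\alpha$ is positive, and the $L^1$ distance of two functions bounds the difference of their transforms. This proves Eq.~\eqref{e:dist}.

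Equation~\eqref{e:nk} follows from Eq.~\eqref{e:G} and L\'evy's continuity theorem. The limit of $G_\pm/N$ is not integrable, since $\mathcal L$ decays as $|r|^{-1/2}$. As $G_\pm\ge0$, Fatou's lemma gives $n_\pm(0)/N\to\infty$.
\end{proof}

For free fermions $n_F(0)/N\to\sqrt2/\pi$, so the central peak of the spinor gas exceeds the fermionic value by an unbounded factor. Part (a) excludes the three- and four-fermion distributions of Ref.~\cite{Hao} at every coupling, including $U_0=50$. The truncation of the oscillator basis is a possible cause of the discrepancy, but we have not examined that computation.

\section{Summary}

We have derived the spin structure of the trapped antiferromagnetic spin-1 gas at every repulsion, in the limit of many atoms and weak exchange. The total density is that of spinless bosons. The polarization is uniform for $c_2N^2\to0$. For $c_2N^2\to\infty$ the gas has fully polarized wings and a core with magnetization density proportional to $1/g^{(2)}$, Eq.~\eqref{e:m}.

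At strong repulsion the total density fermionizes, but the momentum distributions keep the bosonic form \eqref{e:nk}. Their maximum is at zero momentum for every atom number and every finite coupling.

The large-$N$ results are limit theorems without error rates, and they require $c_2/c_0\to0$. We have not determined the profile in the window where $c_2N^2$ is of order one, nor the explicit momentum distribution at intermediate repulsion.

\begin{thebibliography}{99}
\bibitem{Ho} T.-L. Ho, Phys. Rev. Lett. \textbf{81}, 742 (1998); T. Ohmi and K. Machida, J. Phys. Soc. Jpn. \textbf{67}, 1822 (1998).
\bibitem{Stenger} J. Stenger \emph{et al.}, Nature \textbf{396}, 345 (1998).
\bibitem{TGexp} B. Paredes \emph{et al.}, Nature \textbf{429}, 277 (2004); T. Kinoshita, T. Wenger, and D. S. Weiss, Science \textbf{305}, 1125 (2004).
\bibitem{Yi} S. Yi, \"O. E. M\"ustecapl{\i}o\u{g}lu, C. P. Sun, and L. You, Phys. Rev. A \textbf{66}, 011601 (2002).
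\bibitem{Lin} L. Lin and I-L. Chern, arXiv:1102.0832.
\bibitem{Gautam} S. Gautam and S. K. Adhikari, arXiv:1507.06883.
\bibitem{Mat} M. Matuszewski, arXiv:1010.1643.
\bibitem{chain} F. Deuretzbacher \emph{et al.}, arXiv:1310.3705; A. G. Volosniev \emph{et al.}, Nat. Commun. \textbf{5}, 5300 (2014); L. Yang, L. Guan, and H. Pu, arXiv:1502.01706.
\bibitem{YangCui} L. Yang and X. Cui, arXiv:1510.06087.
\bibitem{DBS} F. Deuretzbacher, D. Becker, and L. Santos, arXiv:1602.06816.
\bibitem{ARS} J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2509.00536.
\bibitem{Hao06} Y. Hao, Y. Zhang, J. Q. Liang, and S. Chen, arXiv:cond-mat/0507233.
\bibitem{WangZhang} H. Wang and Y. Zhang, arXiv:1304.1328.
\bibitem{EL} E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. \textbf{89}, 220403 (2002).
\bibitem{KT} H. Katsura and H. Tasaki, Phys. Rev. Lett. \textbf{110}, 130405 (2013), arXiv:1212.6035.
\bibitem{Hao} Y. Hao, arXiv:1606.05461.
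\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, 2001), Theorem 8.18.
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason, Commun. Math. Phys. \textbf{244}, 347 (2004).
\bibitem{GS} D. M. Gangardt and G. V. Shlyapnikov, Phys. Rev. Lett. \textbf{90}, 010401 (2003).
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. \textbf{118}, 31 (1988).
\bibitem{Lenard} A. Lenard, J. Math. Phys. \textbf{5}, 930 (1964); \textbf{7}, 1268 (1966).
\bibitem{VT} H. G. Vaidya and C. A. Tracy, Phys. Rev. Lett. \textbf{42}, 3 (1979); M. Jimbo, T. Miwa, Y. M\^ori, and M. Sato, Physica D \textbf{1}, 80 (1980).
\bibitem{Gir} M. Girardeau, J. Math. Phys. \textbf{1}, 516 (1960).
\bibitem{Mehta} M. L. Mehta, \emph{Random Matrices}, 3rd ed. (Elsevier, 2004).
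\end{thebibliography}

\end{document}
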